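\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,text={445pt,650pt},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\eq}{\mathcal{E}}
\newcommand{\asc}{\mathfrak{A}^{\mathrm{sup}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ress}{\rho_{\mathrm{ess}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\pinf}{\underline{\phi}}
\newcommand{\psup}{\overline{\phi}}

\newtheorem{theoI}{Theorem}
\newtheorem{corI}[theoI]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assum}{Assumption}
\renewcommand{\theassum}{\Alph{assum}}
\theoremstyle{remark}
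\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[SIS model without integrability condition]{The infinite-dimensional SIS model without integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delmas, Lefki and Zitt classified the equilibria of a heterogeneous SIS model and their basins of attraction, under an integrability condition which makes the next-generation operator compact. We remove this condition. For every transmission kernel acting boundedly on $L^\infty$, the connected components of the set of equilibria are in bijection with the lower sets of supercritical atoms, and each component is a point or contains an arc. Either every solution converges to the maximal equilibrium of the future of its initial support, or the prevalence of some solution has no limit. The first case occurs whenever there are at most countably many equilibria.

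We then find the weakest hypothesis, among those preserved by decreasing the kernel, under which the theorems of Delmas, Lefki and Zitt hold: small enough subpopulations must be unable to sustain the disease. It is satisfied when the next-generation operator has essential spectral radius less than $1$ on some $L^p$, and the constant $1$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and relations with existing results}

Let $(\Omega,\mathcal G,\mu)$ be a probability space, whose points are the features of the individuals in a population. Let $\Delta$ be the set of measurable functions from $\Omega$ to $[0,1]$. In the heterogeneous SIS model, the proportion $u(t,x)$ of infected individuals among those with feature $x$ solves:
\begin{equation}\label{eq:sis}
u'=F(u),\quad u(0)=h\in\Delta,\qquad\text{where}\quad F(u)=\varphi(u)\,Tu-\gamma u .
\end{equation}
Here $Tf(x)=\int k(x,y)f(y)\,\mu(\rd y)$ is the transmission operator, $\gamma$ is the recovery rate, and $\varphi$ describes the incidence; the law of mass action is $\varphi=1-\id$. We write $\phi(t,h)$ for the solution. An \emph{equilibrium} is a zero of $F$ in $\Delta$, and it is \emph{endemic} if it is not the zero function.

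The case of a finite set $\Omega$ goes back to Lajmanovich and Yorke~\cite{LY}. Delmas, Dronnier and Zitt~\cite{DDZ} treated irreducible kernels on a general space. Delmas, Lefki and Zitt~\cite{DLZ} then allowed reducible kernels and a general incidence. They assume that, for some $p\in(1,\infty)$ and some finite $C_p$:
\begin{equation}\label{eq:dlz}
\norm{Tf}_\infty\le C_p\norm{\gamma f}_p\quad\text{for all } f\in L^\infty .
\end{equation}
With the vocabulary recalled in Section~\ref{sec:results}, their Theorems 1--3 give the following conclusions.
\begin{enumerate}
\item[(D1)] There are finitely many supercritical atoms. The equilibria are in bijection with the antichains of supercritical atoms, and the support of an equilibrium is the future of its antichain.
\item[(D2)] For all $h\in\Delta$, the solution $\phi(t,h)$ converges a.e.\ to the maximal equilibrium of the future of $\supp(h)$.
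\end{enumerate}

Condition~\eqref{eq:dlz} makes the \emph{next-generation operator} $N$, with kernel $k(x,y)/\gamma(y)$, compact on $L^p$. It excludes simple models, such as $k=1$ and $\gamma(x)=x$ on $(0,1]$, or the convolution on the circle by an integrable function which is in no $L^q$ with $q>1$. Our aim is to describe the model when~\eqref{eq:dlz} is dropped, and to find the exact range of validity of (D1) and (D2).

\subsection{A taste of the main results in the countable setting}\label{sec:taste}

The next two examples, in which $\varphi=1-\id$, show what a general statement has to account for. The first is a variant of a counter-example in~\cite{DDZ}.

\begin{ex}[A critical model with a curve of equilibria]\label{ex:shift}
Take $\Omega=\{1,2,\dots\}$, $\mu(\{n\})$ proportional to $n^{-2}$, $\gamma=1$ and $Tf(n)=\frac{n+2}{n}f(n+1)$. On $L^p$, for any $p\in[1,\infty]$, we have $\norm{T^m}\le(m+1)^{2+2/p}$, so the spectral radius of $N=T$ is at most $1$. Still, for every $c\ge0$, the function
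\[
n\mapsto\frac1{(n+1)(1+cn)}
\]
is an equilibrium with full support.
\end{ex}

\begin{ex}[A bounded irreducible kernel]\label{ex:irr}
On the same set, take $\mu(\{n\})=\gamma(n)=2^{-n}$, $k(n,n+1)=4$, $k(n+1,n)=1/16$, and $k=0$ otherwise. The positive function $v(n)=4^{-n}$ satisfies $Tv\le\gamma v$, so no finite set of features is supercritical. But $F(1/2)\ge0$, so there is an endemic equilibrium.
\end{ex}

In both examples the infection is supplied by smaller and smaller groups of individuals. We show that this is the only way in which (D1) or (D2) can fail. It also follows from our results that both models have a continuum of equilibria, and solutions which oscillate forever between them.

\subsection{Assumptions and main results}\label{sec:results}

The following hypothesis is in force throughout the paper.

\begin{assum}\label{ass:A}
The kernel $k$ is measurable and nonnegative, and $T\un$ is bounded. The function $\gamma$ is measurable, positive and bounded. The function $\varphi$ is Lipschitz and strictly decreasing on $[0,1]$, with $\varphi(0)=1$ and $\varphi(1)=0$.
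\end{assum}

This contains the framework of the main theorems of~\cite{DLZ}: a finite measure can be normalized, and~\eqref{eq:dlz} forces the positive operator $T$ to have a kernel \cite[Remark 1.2]{DLZ}.

Sets and functions are considered up to null sets. Following \cite{Sch,DLZa}, a measurable set $A$ is \emph{invariant} if $T\un_A=0$ on $A^c$. The operator $T$ is \emph{irreducible} if $\emptyset$ and $\Omega$ are the only invariant sets. The \emph{future} $\cf(A)$ of a set $A$ is the smallest invariant set containing it, and the future of a countable family of sets is that of their union. The \emph{admissible} sets form the $\sigma$-field generated by the invariant sets. The \emph{atoms} are the minimal admissible sets of positive measure. They are ordered by $B\preccurlyeq B'$ if $B\subset\cf(B')$. The \emph{maximal equilibrium} $g^*_E$ of a measurable set $E$ is the largest equilibrium of the model with kernel $k\un_{E\times E}$.

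As $N$ may be unbounded, we define reproduction numbers by truncation. For $n\geq 1$, set:
\[
k_n(x,y)=\min(k(x,y),n)\,\un_{\{\gamma(x)\ge1/n,\ \gamma(y)\ge1/n\}} .
\]
Let $R(E)\in[0,\infty]$ be the supremum over $n$ of the spectral radius of the bounded kernel $k_n(x,y)/\gamma(y)$ restricted to $E\times E$. An atom $B$ is \emph{supercritical} if $R(B)>1$. Under~\eqref{eq:dlz}, this agrees with the definition in~\cite{DLZ}, see Theorem~\ref{th:crit}~\ref{it:ess}.

Let $\asc$ be the set of supercritical atoms. A subset $\cs$ of $\asc$ is a \emph{lower set} if it contains every supercritical atom which lies below one of its elements. When $\asc$ is finite, lower sets correspond to antichains by taking maximal elements. Each invariant set $A$ defines a lower set:
\[
\Sigma(A)=\{B\in\asc\,\colon\,B\subset A\}.
\]
The support of an equilibrium $g$ is invariant, and we write $\Sigma(g)$ for $\Sigma(\supp(g))$. We endow $\Delta$, and the set $\eq\subset\Delta$ of equilibria, with the $L^1$ distance.

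Our first result is the form taken by (D1) and (D2) with no further hypothesis.

\begin{theoI}[Components of equilibria and lower sets are in bijection]\label{th:comp}
The set $\eq$ is compact. Its connected components are the sets $\eq_\cs=\{g\in\eq\,\colon\,\Sigma(g)=\cs\}$, where $\cs$ ranges over all the lower sets of $\asc$. Furthermore:
\begin{enumerate}[(i)]
\item\label{it:comp1} The component $\eq_\cs$ has a greatest element, and a least element $g_\cs$, whose support is $\cf(\cs)$. Every other element is joined to $g_\cs$ by an increasing arc of equilibria.
\item\label{it:comp2} For $h\in\Delta$ and $A=\cf(\supp(h))$, both $g_{\Sigma(A)}$ and $g^*_A$ belong to $\eq_{\Sigma(A)}$, and a.e.:
\begin{equation}\label{eq:sandwich}
g_{\Sigma(A)}\le\liminf_{t\to\infty}\phi(t,h)\le\limsup_{t\to\infty}\phi(t,h)\le g^*_A .
\end{equation}
\end{enumerate}
\end{theoI}

We call the model \emph{rigid} if every component of $\eq$ is a single point. By Theorem~\ref{th:comp}, a model with at most countably many equilibria is rigid. We compare the following four properties.
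\begin{enumerate}[leftmargin=4.5em]
\item[(Rig)] The model is rigid.
\item[(D2)] For all $h\in\Delta$, the solution $\phi(t,h)$ converges a.e.\ to $g^*_{\cf(\supp(h))}$.
\item[(Conv)] For all $h\in\Delta$, the prevalence $\int\phi(t,h)\,\rd\mu$ has a limit as $t\to\infty$.
\item[(Supp)] Distinct equilibria have distinct supports.
\end{enumerate}
For a measurable set $A$, let $\Delta_A=\{h\in\Delta\,\colon\,\supp(h)\subset A\}$.

\begin{theoI}[Longtime behavior]\label{th:dyn}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:impl} We have: \textup{(Rig)} $\Longrightarrow$ \textup{(D2)} $\Longleftrightarrow$ \textup{(Conv)} $\Longrightarrow$ \textup{(Supp)}.
\item\label{it:count} If there are at most countably many invariant sets, the four properties are equivalent. In general, neither of the two one-way implications can be reversed.
\item\label{it:gen} Let $A$ be invariant. For all $h$ in a dense $G_\delta$ subset of $\Delta_A$, every equilibrium with support $A$ is a limit point of $\phi(t,h)$ in $L^1$ as $t\to\infty$.
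\end{enumerate}
\end{theoI}

If $T$ is irreducible, then $\Omega$ is the only atom and every endemic equilibrium is positive. The two theorems then give a trichotomy. In particular, uniqueness of the endemic equilibrium implies its global attractivity.

\begin{corI}[Irreducible kernels]\label{cor:irr}
If $T$ is irreducible, then exactly one of the following holds.
\begin{enumerate}[(a)]
\item There is no endemic equilibrium, $R(\Omega)\le1$, and all solutions converge a.e.\ to $0$.
\item There is exactly one endemic equilibrium, $R(\Omega)>1$, and all non-zero solutions converge a.e.\ to it.
\item There is an arc of endemic equilibria. For a dense $G_\delta$ set of initial conditions, every endemic equilibrium is a limit point of the solution.
\end{enumerate}
\end{corI}

We now give the hypothesis which replaces~\eqref{eq:dlz}.

\begin{assum}[Small groups do not sustain the disease]\label{ass:B}
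There exists $\delta>0$ such that $g^*_E=0$ for every measurable set $E$ with $\mu(E)\le\delta$.
\end{assum}

\begin{theoI}[The optimal hypothesis]\label{th:opt}
Conclusions \textup{(D1)} and \textup{(D2)} both hold if and only if $\eq$ is finite. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item\label{it:B} Assumption~\ref{ass:B} holds.
\item\label{it:her} For every kernel $k'$ with $0\le k'\le k$, the model $(k',\gamma,\varphi)$ satisfies \textup{(D1)} and \textup{(D2)}.
\end{enumerate}
\end{theoI}

Integrability conditions such as~\eqref{eq:dlz} are preserved when the kernel decreases. Any condition with this property which yields (D1) and (D2) therefore implies Assumption~\ref{ass:B}.

We end with two criteria. The essential spectral radius $\ress(N)$ is the limit of $d_m^{1/m}$, where $d_m$ is the distance from $N^m$ to the compact operators.

\begin{theoI}[Two sufficient conditions]\label{th:crit}
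\leavevmode
\begin{enumerate}[(i)]
\item\label{it:ess} Suppose that, for some $p\in[1,\infty]$, the operator $N$ is bounded on $L^p$ with $\ress(N)<1$. Then Assumption~\ref{ass:B} holds, and so do \textup{(D1)} and \textup{(D2)}. If $1<p<\infty$, then $R(E)>1$ if and only if the restriction of $N$ to $E$ has spectral radius larger than $1$.
\item\label{it:rev} Suppose that $a(x)k(x,y)$ is symmetric for some positive measurable function $a$ with $a\,T\un\in L^1$. Then, for every $\gamma$, the model is rigid and \textup{(D2)} holds. The equilibria are in bijection with the subsets of $\asc$, which are all antichains.
\end{enumerate}
\end{theoI}

Condition~\eqref{eq:dlz} gives $\ress(N)=0$ by \cite[Lemma 2.8]{DLZ}. Thus Point~\ref{it:ess} contains Theorems 1--3 of~\cite{DLZ}, which we do not use. The bound is sharp: in Example~\ref{ex:shift}, we have $\ress(N)\le1$ on every $L^p$, and both (D1) and (D2) fail. Point~\ref{it:rev} applies, with $a=\theta/\beta$, to the graphon kernels $k(x,y)=\beta(x)W(x,y)\theta(y)$ of~\cite{DDZ}, where $W$ is bounded and symmetric and $\beta,\theta$ are positive and bounded. The operator $N$ need not be bounded in this case.

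\subsection{Discussion on related work}

Suppose that $\Omega$ is countable and $\varphi=1-\id$. The functions $1-g$, for $g\in\eq$, are then the fixed points of the generating function of a branching random walk. The two bounds in~\eqref{eq:sandwich} correspond to local and global survival, and approximating the former by truncation is classical, see~\cite{HLN}. Braunsteins and Hautphenne~\cite{BH} found a continuum of fixed points between them when the mean matrix is lower Hessenberg. Bertacchi and Zucca conjectured that the set of fixed points is finite or uncountable; see Tan and Zhang~\cite{TZ} for this question and a partial result. Corollary~\ref{cor:irr} gives this alternative in the irreducible case, though only for the offspring laws which arise from~\eqref{eq:sis}. Our Lemma~\ref{lem:small} is an analytic counterpart of the criterion of \cite[Theorem 3.3]{BZ} on survival without visiting a given set.

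Ordered arcs of fixed points are familiar for strongly monotone compact maps, see Dancer and Hess~\cite{DH}. For symmetric integrable kernels, Bollob\'as, Janson and Riordan~\cite{BJR} proved uniqueness of the positive solution of a closely related stationary equation. For KPP reaction-diffusion equations in unbounded domains, uniqueness of steady states is studied by Berestycki and Graham~\cite{BG}, and by Rossi and Tough~\cite{RT}, who relate it to recurrence of branching Brownian motion.

The use of atoms, and of small multiples of eigenfunctions as subsolutions, comes from \cite{DDZ,DLZ}. Our other tools are Doob's transform, Hopf's decomposition and Baire's theorem. We do not treat operators without a kernel, nor uniform convergence.

\section{Notations}

\subsection{Subsolutions and supersolutions}

We write $\mu(f)=\int f\,\rd\mu$ and $\scal{f,g}=\mu(fg)$. Two sets \emph{meet} if their intersection has positive measure. We denote by $M_f$ the multiplication by $f$. For an operator $S$, we write $\rho(S)$ for its spectral radius and $S_E=M_{\un_E}SM_{\un_E}$ for its restriction to $E$.

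We fix versions of $k$ and $\gamma$ for which Assumption~\ref{ass:A} holds at every point. Let $K$ and $K_n$ be the integral operators with kernels $k(x,y)/\gamma(x)$ and $k_n(x,y)/\gamma(x)$. For $f\in L^\infty$, the function $Kf$ may be unbounded, but it is finite everywhere and depends only on the class of $f$. Since $k(x,\cdot)\in L^1$, for any sequence $(f_j)$ in $\Delta$ we have:
\begin{equation}\label{eq:weak}
f_j\to f\text{ in $L^1$ or weakly in $L^2$}\quad\Longrightarrow\quad Kf_j(x)\to Kf(x)\text{ for all }x .
\end{equation}

Let $\psi\colon[0,\infty)\to[0,1)$ be the inverse of $r\mapsto r/\varphi(r)$. It is increasing and uniformly continuous. For $r\in[0,1]$ and $s\ge0$, the numbers $\varphi(r)s-r$ and $\psi(s)-r$ have the same sign. A function $v\in\Delta$ is a \emph{subsolution} if $F(v)\ge0$, that is:
\[
v\le\varphi(v)Kv,\qquad\text{or equivalently}\qquad v\le\psi(Kv).
\]
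\emph{Supersolutions} are defined by the reverse inequalities. If $u$ is a supersolution, then $Ku=0$ on $\{u=0\}$, so $\supp(u)$ is invariant. An equilibrium $g$ satisfies $g=\psi(Kg)<1$, and thus $\varphi(g)>0$.

\subsection{Atoms and bounded kernels}

Invariant sets and atoms depend only on $\{k>0\}$. They are thus those of the bounded kernel $\min(k,1)$, to which \cite{Sch,DLZa} apply. There are at most countably many atoms, and an admissible set contains every atom that it meets. Countable unions of invariant sets are invariant, and $\cf(\supp(h))=\bigcup_{j\ge0}\supp(T^jh)$ for $h\in\Delta$. An atom contained in $\cf(\cs)$ meets $\cf(B)$ for some $B\in\cs$. Hence, for every lower set $\cs$:
\begin{equation}\label{eq:SF}
\Sigma(\cf(\cs))=\cs .
\end{equation}

The following facts are classical. The first two are recalled in \cite[Theorem 2.5]{DLZ}, and the continuity in the third is due to Newburgh~\cite{New}.

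\begin{theo}\label{th:classical}
Let $S$ be an integral operator on $L^2$ with a bounded nonnegative kernel.
\begin{enumerate}[(i)]
\item \textbf{Krein--Rutman.} If $\rho(S)>0$, then $S$ and its adjoint $S^\star$ have non-zero nonnegative eigenfunctions for the eigenvalue $\rho(S)$.
\item \textbf{Schwartz.} If $\rho(S)>0$, then $\rho(S)=\rho(S_B)$ for some atom $B$ of $S$.
\item The spectral radius is a non-decreasing function of the kernel, and it is continuous for the Hilbert--Schmidt norm.
\end{enumerate}
\end{theo}

The eigenfunctions of such an operator for non-zero eigenvalues are bounded, so its spectral radius is the same on every $L^p$. Conjugating by $M_{\max(\gamma,1/n)}$, we get $R(E)=\sup_n\rho((K_n)_E)$. By continuity of the spectral radius, if $R(E)>1$, then there exists $\delta(E)>0$ such that:
\begin{equation}\label{eq:stable}
\mu(E')\le\delta(E)\quad\Longrightarrow\quad R(E\setminus E')>1 .
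\end{equation}

\section{Equilibria and truncation}

We solve~\eqref{eq:sis} in the Banach space of bounded measurable functions, so that $\phi(t,h)(x)$ is defined, and is $\mathcal C^1$ in $t$, for every $x$. Almost everywhere convergence of this version is the essential convergence of~\cite{DLZ}. We write $\pinf(h)$ and $\psup(h)$ for the pointwise lower and upper limits of $\phi(t,h)$ as $t\to\infty$. The next proposition is standard; it is proved in Appendix~\ref{sec:flow}.

\begin{prop}[Properties of the semi-flow]\label{prop:flow}
Equation~\eqref{eq:sis} defines a global semi-flow on $\Delta$, with the following properties.
\begin{enumerate}[(i)]
\item\label{f:mono} If $h\le h'$, then $\phi(t,h)\le\phi(t,h')$. For $\varepsilon\in[0,1]$, we have $\phi(t,\varepsilon h)\ge\varepsilon\phi(t,h)$.
\item\label{f:cont} For each $t$, the map $h\mapsto\phi(t,h)$ is continuous for the $L^1$ distance.
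\item\label{f:supp} There is a constant $c$ such that $\phi(t,h)\ge \mathrm e^{-ct}\mathrm e^{tT}h$. For $t>0$, the support of $\phi(t,h)$ is $\cf(\supp(h))$.
\item\label{f:lim} We have $\pinf(h)\ge\psi\big(\liminf_{t\to\infty}K\phi(t,h)\big)$ everywhere. The function $\pinf(h)$ is a supersolution, and $\psup(h)$ is a subsolution.
\item\label{f:sub} If $h$ is a subsolution (resp.\ a supersolution), then $\phi(t,h)$ is non-decreasing (resp.\ non-increasing) in $t$, and converges to an equilibrium.
\item\label{f:max} The maximal equilibrium $g^*_E$ exists and is the largest subsolution in $\Delta_E$. If $A$ is invariant, then $g^*_A=\lim_{t\to\infty}\phi(t,\un_A)$, and $g^*_A\in\eq$.
\end{enumerate}
\end{prop}

The stationary problem has a compactness property even when the linear operator has none.

\begin{lem}[Compactness]\label{lem:cpct}
Let $(f_j)$ be a sequence in $\Delta$ such that $f_j-\psi(Kf_j)\to0$ a.e. Then a subsequence converges in $L^1$ to an equilibrium. In particular, $\eq$ is compact.
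\end{lem}

\begin{proof}
Along a subsequence, $f_j$ converges weakly in $L^2$ to some $f\in\Delta$. By~\eqref{eq:weak}, it converges a.e., hence in $L^1$, to $\psi(Kf)$. Thus $f=\psi(Kf)$.
\end{proof}

\begin{lem}[Small subsolutions]\label{lem:seed}
Let $R(E)>1$, and let $h\in\Delta$ be positive on $E$. There exist $n\geq 1$ and a non-zero $v\in\Delta_E$ such that $v\le h$ and $v\le\psi(K_nv)$. In particular, $v$ is a subsolution.
\end{lem}

\begin{proof}
By~\eqref{eq:stable}, there are $\varepsilon\in(0,1)$ and $n$ such that the restriction of $K_n$ to $E\cap\{h>\varepsilon\}$ has spectral radius $\lambda>1$. Let $v\geq 0$ be a corresponding eigenfunction. It is bounded, so we can scale it to have $\norm v_\infty\le\varepsilon$ and $\lambda\varphi(\norm v_\infty)\ge1$. Then $v\le h$ and $\varphi(v)K_nv\ge\lambda\varphi(v)v\ge v$.
\end{proof}

\begin{lem}[Comparison for the truncated model with a reservoir]\label{lem:comp}
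Let $n\ge1$, and let $\kappa$ be a finite nonnegative measurable function. Let $u,v\in\Delta$ satisfy:
\[
v\le\psi(K_nv+\kappa)\quad\text{and}\quad u\ge\psi(K_nu+\kappa).
\]
If $u$ is positive on every supercritical atom which meets $\supp(v)$, then $v\le u$.
\end{lem}

\begin{proof}
Suppose that $E=\{v>u\}$ has positive measure. Set $w=(v-u)_+$ and $S=M_{\varphi(u)}(K_n)_E$. On $E$ we have $v>0$, hence $K_nv+\kappa>0$, and so:
\[
v\le\varphi(v)(K_nv+\kappa)<\varphi(u)(K_nv+\kappa).
\]
Subtracting $u\ge\varphi(u)(K_nu+\kappa)$ gives $w<Sw$ on $E$. Both functions vanish outside $E$, so $S^mw\ge w$ for all $m$, and $\rho(S)\ge1$. A Krein--Rutman eigenfunction $\ell$ of $S^\star$ is supported in $E$. Thus $\rho(S)\scal{\ell,w}=\scal{\ell,Sw}>\scal{\ell,w}>0$, and $\rho(S)>1$.

Let $B'$ be an atom of $S$ with $\rho(S_{B'})>1$. It meets the $S$-invariant set $E$, so $B'\subset E$. Every $T$-invariant set is $S$-invariant. Hence every $T$-admissible set either contains $B'$ or does not meet it, and the smallest $T$-admissible set $B$ containing $B'$ is an atom of $T$. This atom meets $\supp(v)$, and $R(B)\ge\rho(S_{B'})>1$. Therefore $u>0$ on $B'$.

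Finally, we have $S_{B'}u\le\varphi(u)K_nu\le u$. Pair this inequality with a Krein--Rutman eigenfunction of $(S_{B'})^\star$, which is supported in $B'$. We get $\rho(S_{B'})\le1$, a contradiction.
\end{proof}

\section{Characterization of equilibria}

\subsection{Least equilibria}

\begin{prop}[The equilibrium of a lower set]\label{prop:least}
For every lower set $\cs$, there is an equilibrium $g_\cs$ with support $\cf(\cs)$, such that $g_\cs\le u$ for every supersolution $u$ which is positive on all the atoms in $\cs$.
\end{prop}

\begin{proof}
The set $A=\cf(\cs)$ is invariant for each kernel $k_n$. Let $g_n$ be its maximal equilibrium for this kernel, so that $g_n=\psi(K_ng_n)$. As $g_n$ is a subsolution for $k_{n+1}$, the sequence $(g_n)$ is non-decreasing. By monotone convergence, its limit $g_\cs\in\Delta_A$ is an equilibrium.

By Lemma~\ref{lem:seed}, the invariant set $\supp(g_\cs)$ meets, and thus contains, each $B\in\cs$. It is therefore equal to $A$. Let $u$ be as in the statement. Then $u\ge\psi(K_nu)$, and by~\eqref{eq:SF} the supercritical atoms which meet $\supp(g_n)$ belong to $\cs$. Lemma~\ref{lem:comp} with $\kappa=0$ gives $g_n\le u$ for all $n$.
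\end{proof}

\subsection{Arcs of equilibria}

To interpolate between two equilibria, we view the part of the kernel removed by the truncation as a reservoir, and we tune its intensity.

\begin{prop}[Interpolation]\label{prop:arc}
Let $g_0\le g_1$ be equilibria with $\Sigma(g_0)=\Sigma(g_1)$. They are the endpoints of a non-decreasing family of equilibria $(g_s)_{s\in[0,1]}$ such that:
\[
\norm{g_s-g_{s'}}_1=|s-s'|\,\norm{g_1-g_0}_1 .
\]
\end{prop}

\begin{proof}
Let $I=\{f\in\Delta\,\colon\,g_0\le f\le g_1\}$ and $m=(\mu(g_0)+\mu(g_1))/2$. It is enough to find an equilibrium $g_{1/2}\in I$ with $\mu(g_{1/2})=m$. Indeed, we then have $\Sigma(g_{1/2})=\Sigma(g_0)$, so we can iterate to define $g_s$ for dyadic $s$, and extend by continuity since $\eq$ is closed.

For $n\ge1$ and $\theta\in[0,1]$, set:
\[
\Phi_{n,\theta}(f)=\psi(K_nf+\kappa_{n,\theta}),\qquad\text{where}\quad\kappa_{n,\theta}=(K-K_n)\big((1-\theta)g_0+\theta g_1\big).
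\]
This map is order preserving and sends $I$ into $I$. Its iterates starting from $g_0$ increase to a fixed point $f_{n,\theta}\in I$.

A supercritical atom which meets the support of some element of $I$ belongs to $\Sigma(g_1)=\Sigma(g_0)$, so every element of $I$ is positive on it. By Lemma~\ref{lem:comp}, the fixed point of $\Phi_{n,\theta}$ in $I$ is thus unique, and it is non-decreasing in $\theta$. Uniqueness gives $f_{n,0}=g_0$ and $f_{n,1}=g_1$. If $\theta_j$ tends monotonically to $\theta$, then $f_{n,\theta_j}$ converges a.e.\ to a fixed point of $\Phi_{n,\theta}$, which must be $f_{n,\theta}$. Hence $\theta\mapsto\mu(f_{n,\theta})$ is continuous.

Choose $\theta_n$ such that $f_n=f_{n,\theta_n}$ has integral $m$. At every point, we have:
\[
|K_nf_n+\kappa_{n,\theta_n}-Kf_n|\le(K-K_n)\un\xrightarrow[n\to\infty]{}0 .
\]
Thus $f_n-\psi(Kf_n)\to0$ a.e., and Lemma~\ref{lem:cpct} provides $g_{1/2}$.
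\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Compactness is Lemma~\ref{lem:cpct}. By Proposition~\ref{prop:least} and~\eqref{eq:SF}, the equilibrium $g_\cs$ is the least element of $\eq_\cs$. Proposition~\ref{prop:arc} gives the arcs, so $\eq_\cs$ is connected.

Let $B\in\asc$ and $g\in\eq$. If $B\notin\Sigma(g)$, then $\mu(g\un_B)=0$. If $B\in\Sigma(g)$, then $\mu(g\un_B)\ge\mu(g_{\Sigma(\cf(B))}\un_B)>0$. The set $\{g\in\eq\,\colon\,B\in\Sigma(g)\}$ is thus open and closed in $\eq$. It follows that the sets $\eq_\cs$ are the connected components.

Let $A$ be invariant. The equilibrium $g_{\Sigma(A)}$ is supported in $A$, so $g_{\Sigma(A)}\le g^*_A\le\un_A$, and $g^*_A\in\eq_{\Sigma(A)}$. The family of invariant sets $A$ with $\Sigma(A)=\cs$ is stable under countable unions, so it has a largest member. The maximal equilibrium of this set is the greatest element of $\eq_\cs$.

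It remains to prove~\eqref{eq:sandwich}. The upper bound follows from $h\le\un_A$. Let $B\in\Sigma(A)$. As $\phi(1,h)$ is positive on $B$, Lemma~\ref{lem:seed} gives a non-zero subsolution $v\in\Delta_B$ with $v\le\phi(1,h)$. Then $\pinf(h)\ge v$. The support of the supersolution $\pinf(h)$ is invariant and meets $B$, so it contains $B$. Proposition~\ref{prop:least} now gives the lower bound.
\end{proof}

\section{Convergence and attraction domains}

\subsection{The chain of infectors}\label{sec:chain}

In this subsection, we fix an endemic equilibrium $g$. We set $A=\supp(g)$, $\underline g=g_{\Sigma(g)}$ and $L=M_{\varphi(g)}K$, so that $Lg=g$. Functions on $A$ are extended by $0$. For $f\in L^\infty(A)$, we define on $A$:
\[
Pf=\frac{L(gf)}{g}=\frac{T(gf)}{Tg}\cdot
\]
This is a positive integral operator with $P\un_A=\un_A$. It is the transition operator of the Markov chain which jumps from an infected individual to its infector.

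The first two points of the next lemma are part of Hopf's decomposition into a conservative and a dissipative part, see \cite[Section 3.1]{Kr}. We include the short proof.

\begin{lem}[Hopf decomposition and maximum principle]\label{lem:hopf}
There exist a partition $A=C\sqcup D$, and a positive function $U\in L^\infty(A)$ with $PU\le U$, such that:
\begin{enumerate}[(i)]
\item\label{h:C} If $f\in L^\infty(A)$ satisfies $Pf\le f$, or satisfies $Pf\ge f$, then $Pf=f$ on $C$.
\item\label{h:D} There is $f_1\in L^\infty(A)$ with $Pf_1\le f_1$ and $D=\{Pf_1<f_1\}$.
\item\label{h:max} If $0\le z\le\lambda U$ for some constant $\lambda$, if $z\le Pz$, and if $z=0$ on $C$, then $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of $f\in\Delta_A$ with $Pf\le f$ is stable under countable convex combinations. It thus contains an element $f_1$ for which the set $D=\{Pf_1<f_1\}$ is the largest. Let $C=A\setminus D$. Point~\ref{h:D} is clear, and Point~\ref{h:C} follows after an affine change of $f$.

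Set $f_0=f_1-Pf_1$, so that $\sum_{m\ge0}P^mf_0\le1$. Point~\ref{h:C} applied to $Pf_1$ gives $Pf_0=0$ on $C$, that is, $P\un_D=0$ on $C$. With $Q=M_{\un_D}P$, define:
\[
U=\sum_{m\ge0}Q^m(f_0+\un_C).
\]
By induction, the partial sums of $\sum_m Q^m\un_C$ are at most $1$. Hence $0<U\le2$ on $A$. On $D$ we have $U=f_0+PU$, and on $C$ we have $U=1=PU$. Thus $PU\le U$. If $z$ is as in Point~\ref{h:max}, then $z\le Qz$, so $z\le\lambda Q^mU$ for all $m$. The right-hand side is the remainder of a convergent series, so $z=0$.
\end{proof}

We set $V=gU$. As $A$ is invariant, we have $LV\le V$ on $\Omega$.

\begin{lem}[Rigidity on the conservative part]\label{lem:cons}
We have $g=\underline g$ on $C$.
\end{lem}

\begin{proof}
Let $g'\le g$ be an equilibrium. On $A$, the function $w=g'/g$ satisfies:
\[
w=\frac{\varphi(g')}{\varphi(g)}\,Pw\ge Pw .
\]
Equality holds on $C$ by Lemma~\ref{lem:hopf}~\ref{h:C}. As $\varphi$ is injective, we get $g'(x)\in\{0,g(x)\}$ for a.e.\ $x\in C$.

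Let $(g_s)$ be the family joining $\underline g$ to $g$ given by Proposition~\ref{prop:arc}. By~\eqref{eq:weak}, the map $s\mapsto\psi(Kg_s(x))$ is continuous for every $x$. For a.e.\ $x\in C$, it takes its values in $\{0,g(x)\}$ at all rational $s$. It is therefore constant.
\end{proof}

\begin{prop}[Every equilibrium has a dense basin]\label{prop:dense}
Let $h\in\Delta$ have support $A$ and satisfy $|h-g|\le\lambda V$ for some constant $\lambda$. Then $\phi(t,h)\to g$ a.e. These initial conditions are dense in $\Delta_A$.
\end{prop}

\begin{proof}
Set $u^+=\min(1,g+\lambda V)$ and $u^-=(g-\lambda V)_+$. Since $u^-\le g\le u^+$, we have:
\[
\varphi(u^+)Ku^+\le L(g+\lambda V)\le g+\lambda V
\quad\text{and}\quad
\varphi(u^-)Ku^-\ge Lu^-\ge u^- .
\]
As $\varphi(1)=0$, the first inequality shows that $u^+$ is a supersolution. The second one shows that $u^-$ is a subsolution. Write $\underline u=\pinf(h)$ and $\overline u=\psup(h)$. From $u^-\le h\le u^+$, we get $u^-\le\underline u\le\overline u\le u^+$. The following functions on $A$ are thus bounded by $\lambda U$:
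\[
z^+=(\overline u/g-1)_+\quad\text{and}\quad z^-=(1-\underline u/g)_+ .
\]

On $\{z^+>0\}$, we have $\overline u\le\varphi(\overline u)K\overline u<L\overline u$, and thus $z^+<P(\overline u/g)-1\le Pz^+$. So $z^+\le Pz^+$ on $A$, with strict inequality where $z^+>0$. By Lemma~\ref{lem:hopf}~\ref{h:C}, the function $z^+$ vanishes on $C$.

On $\{z^->0\}$, we have $\underline u\ge\varphi(\underline u)K\underline u\ge L\underline u$. So $z^-\le Pz^-$ on $A$. Moreover $\underline u\ge\underline g$ by~\eqref{eq:sandwich}, so $z^-$ vanishes on $C$ by Lemma~\ref{lem:cons}. Lemma~\ref{lem:hopf}~\ref{h:max} gives $z^+=z^-=0$, which is the convergence.

Finally, let $f\in\Delta_A$ and $\varepsilon\in(0,1)$. Let $h_\varepsilon$ be equal to $\max(f,\varepsilon)$ on $\{V\ge\varepsilon\}$ and to $g$ elsewhere. Then $h_\varepsilon$ has support $A$, satisfies $|h_\varepsilon-g|\le V/\varepsilon$, and tends to $f$ in $L^1$ as $\varepsilon\to0$.
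\end{proof}

\begin{lem}[Lack of rigidity comes from small sets]\label{lem:small}
If $g\ne\underline g$, then there exist non-zero subsolutions whose supports have arbitrarily small measure.
\end{lem}

\begin{proof}
We have $L\underline g\le\varphi(\underline g)K\underline g=\underline g$. Hence the non-zero function $z=1-\underline g/g$ satisfies $0\le z\le Pz$ on $A$. It vanishes on $C$ by Lemma~\ref{lem:cons}. By Lemma~\ref{lem:hopf}~\ref{h:max}, the function
\[
v_\lambda=g\,(z-\lambda U)_+=(g-\underline g-\lambda V)_+
\]
is non-zero for every $\lambda>0$. Since $v_\lambda\le g$, we have $\varphi(v_\lambda)Kv_\lambda\ge Lv_\lambda\ge v_\lambda$, so $v_\lambda$ is a subsolution. Its support lies in $\{0<U<1/\lambda\}$, whose measure tends to $0$ as $\lambda\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dyn}}

We start with Point~\ref{it:gen}; the case $A=\emptyset$ is trivial. Let $g$ be an equilibrium with support $A$. The set of $h\in\Delta_A$ such that $\liminf_{t\to\infty}\norm{\phi(t,h)-g}_1=0$ is a $G_\delta$ by Proposition~\ref{prop:flow}~\ref{f:cont}, and it is dense by Proposition~\ref{prop:dense}. As $\eq$ is compact, the set of equilibria with support $A$ has a countable dense subset. Intersect the corresponding sets and apply Baire's theorem in the complete space $\Delta_A$. This gives Point~\ref{it:gen}, since the set of limit points of a solution is closed.

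\medskip

We turn to Point~\ref{it:impl}. Theorem~\ref{th:comp}~\ref{it:comp2} shows that (Rig) implies (D2), and (D2) clearly implies (Conv).

Assume (Conv), and let $g$ be an equilibrium with support $A$. Then $g\le g^*_A$, so $g^*_A$ also has support $A$. By Point~\ref{it:gen}, both are limit points of a single solution. Hence $\mu(g)=\mu(g^*_A)$, and $g=g^*_A$. This proves (Supp).

To deduce (D2), we need a persistence property.

\begin{lem}[Persistence]\label{lem:pers}
Assume \textup{(Conv)}, and let $g$ be an endemic equilibrium with support $A$. If $f\in\Delta$ is positive on $A$, then so is $\pinf(f)$.
\end{lem}

\begin{proof}
We have just seen that $g=g^*_A$. Fix $x$ with $Kg(x)>0$; this holds for a.e.\ $x\in A$. By~\eqref{eq:weak}, there is $\eta>0$ such that $Kw(x)\ge Kg(x)/2$ for all $w\in\Delta$ with $\norm{w-g}_1\le2\eta$. By (Conv), the closed sets
\[
Y_m=\big\{h\in\Delta_A\,\colon\,|\mu(\phi(t,h))-\mu(\phi(s,h))|\le\eta\ \text{ for all } s,t\ge m\big\},\qquad m\in\mathbb N,
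\]
cover $\Delta_A$. By Baire's theorem, some $Y_m$ contains a non-empty open subset $O$ of $\Delta_A$.

If $h\in O$ is in the basin of $g$, letting $s\to\infty$ gives $\mu(\phi(t,h))\ge\mu(g)-\eta$ for all $t\ge m$. By Proposition~\ref{prop:dense} and continuity, this holds for all $h\in O$. Since $\phi(t,h)\le\phi(t,\un_A)$, which converges to $g$, we deduce that:
\[
\limsup_{t\to\infty}\norm{\phi(t,h)-g}_1\le\eta\quad\text{for all }h\in O .
\]
Pick $h_0\in O$. As $f$ is positive on $A$, the function $h=h_0\un_{\{f\ge\varepsilon\}}$ belongs to $O$ for some $\varepsilon\in(0,1)$. We have $f\ge\varepsilon h$, so $\phi(t,f)\ge\varepsilon\phi(t,h)$. For large $t$, this gives $K\phi(t,f)(x)\ge\varepsilon Kg(x)/2$. Proposition~\ref{prop:flow}~\ref{f:lim} yields $\pinf(f)(x)>0$.
\end{proof}

Still assuming (Conv), let $h\in\Delta$, $g=g^*_{\cf(\supp(h))}$ and $A=\supp(g)$. By~\eqref{eq:sandwich}, we have $\psup(h)\le g$, so we may suppose that $g\ne0$. Lemma~\ref{lem:pers} with $f=\phi(1,h)$ shows that the supersolution $\pinf(h)$ is positive on $A$. The solution starting from $\pinf(h)$ decreases to an equilibrium $g'$. Lemma~\ref{lem:pers}, now with $f=\pinf(h)$, shows that $g'$ is positive on $A$. We have:
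\[
g'\le\pinf(h)\le\psup(h)\le g,
\]
so $g'$ and $g$ have the same support. They are equal by (Supp). This proves (D2), and Point~\ref{it:impl}.

\medskip

For Point~\ref{it:count}, notice that a model which is not rigid has uncountably many equilibria, and that their supports are invariant. If there are at most countably many invariant sets, then (Supp) fails. The two counter-examples for the general case are given in Appendix~\ref{sec:tree}.\qed

\section{SIS models with finitely many equilibria}

\subsection{Proof of Theorem~\ref{th:opt}}

If (D1) holds, then $\eq$ is finite. Conversely, suppose that $\eq$ is finite. By Theorem~\ref{th:comp}, the model is rigid and there are finitely many lower sets. As $B\mapsto\Sigma(\cf(B))$ is injective, the set $\asc$ is finite. A lower set is then determined by the antichain of its maximal elements, and has the same future. So Theorem~\ref{th:comp} gives (D1) and (D2).

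\medskip

By Proposition~\ref{prop:flow}~\ref{f:max}, Assumption~\ref{ass:B} says that the support of every non-zero subsolution has measure larger than $\delta$. A subsolution for $k'\le k$ is a subsolution for $k$, so this property passes to $k'$. To prove that \ref{it:B} implies \ref{it:her}, it is thus enough to treat $k'=k$. The model is rigid by Lemma~\ref{lem:small}. By Lemma~\ref{lem:seed}, each supercritical atom has measure larger than $\delta$, so $\asc$ is finite. Hence $\eq$ is finite.

\medskip

Now suppose that \ref{it:her} holds and \ref{it:B} fails. There are sets $E$ of arbitrarily small measure with $g^*_E\ne0$. For such a set, the model with kernel $k\un_{E\times E}$ satisfies (D1) and has an endemic equilibrium. It thus has a supercritical atom, and $R(E)>1$. With the notation of~\eqref{eq:stable}, we can therefore choose inductively sets $(E_j)_{j\geq 1}$ such that $R(E_j)>1$ and, for $j\geq 2$:
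\[
\mu(E_j)\le2^{-j}\min_{i<j}\delta(E_i).
\]
The sets $B_i=E_i\setminus\bigcup_{j>i}E_j$ are pairwise disjoint, and $R(B_i)>1$. For the kernel $k'=\sum_ik\un_{B_i\times B_i}$, each $B_i$ is invariant, and carries an endemic equilibrium by Lemma~\ref{lem:seed}. This model has infinitely many equilibria, which contradicts~\ref{it:her}.\qed

\subsection{Proof of Theorem~\ref{th:crit}}

Under the hypothesis of Point~\ref{it:ess}, for all large $m$ we can write:
\begin{equation}\label{eq:qc}
N^m=Z+W,\qquad\text{with $Z$ compact on $L^p$ and }\norm W\le1/4 .
\end{equation}
Suppose that Assumption~\ref{ass:B} fails. There are non-zero subsolutions $v_j$ whose supports $E_j$ satisfy $\mu(E_j)\le2^{-j}$. Since $\gamma v_j\le Tv_j$, the functions $y_j=\gamma v_j/\norm{\gamma v_j}_p$ satisfy $y_j\le Ny_j$. Hence $y_j\le\un_{E_j}N^my_j$. Along a subsequence, $Zy_j$ converges in $L^p$ to some $y$, and so:
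\[
1\le\norm{\un_{E_j}y}_p+1/4+o(1).
\]
This is impossible if $p<\infty$. If $p=\infty$, notice that $y_j\to0$ a.e., so $N^my_j\to0$ a.e.\ by dominated convergence. Then~\eqref{eq:qc} gives $\norm y_\infty\le1/4$, which is again impossible. Thus Assumption~\ref{ass:B} holds. The assertion on $R(E)$ is proved in Appendix~\ref{sec:spec}.

\medskip

For Point~\ref{it:rev}, let $g$ be an endemic equilibrium, and use the notation of Section~\ref{sec:chain}. The measure $\pi=(a\,g\,Tg)\,\mu$ is finite, and it is equivalent to $\mu$ on $A$. By symmetry, we have for all $f\in L^\infty(A)$:
\[
\pi(Pf)=\mu\big(a\,g\,T(gf)\big)=\mu(a\,gf\,Tg)=\pi(f).
\]
Taking $f=f_1$ from Lemma~\ref{lem:hopf}~\ref{h:D} shows that $D$ is a null set. By Lemma~\ref{lem:cons}, we get $g=g_{\Sigma(g)}$, so the model is rigid. Since $\{k>0\}$ is symmetric, the complement of an invariant set is invariant. All the atoms are thus invariant, and they are pairwise unordered. We conclude with Theorem~\ref{th:comp}.\qed

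\appendix

\section{Existence and properties of the semi-flow}\label{sec:flow}

We prove Proposition~\ref{prop:flow}. Let $c=\norm\gamma_\infty+\mathrm{Lip}(\varphi)\norm{T\un}_\infty$ and $G=F+c\,\id$. For $v\le u$ in $\Delta$, we have:
\[
G(u)-G(v)=\varphi(u)T(u-v)+(\varphi(u)-\varphi(v))Tv+(c-\gamma)(u-v)\ge0 .
\]
So $G$ is order preserving on $\Delta$. It is Lipschitz for the uniform norm. It also satisfies $Tu\le G(u)\le c$, and $G(\varepsilon u)\ge\varepsilon G(u)$ for $\varepsilon\in[0,1]$. Equation~\eqref{eq:sis} is equivalent to:
\begin{equation}\label{eq:duhamel}
u(t)=\mathrm e^{-ct}h+\int_0^t\mathrm e^{-c(t-s)}G(u(s))\,\rd s .
\end{equation}
The Picard iterates of~\eqref{eq:duhamel}, started from the constant path $h$, stay in $\Delta$. They converge to the unique solution, uniformly in $h$, in $x$, and in $t$ bounded.

By induction, the iterates have the two properties in Point~\ref{f:mono}. They are continuous in $h$ for the a.e.\ convergence, by dominated convergence. This gives Points~\ref{f:mono} and~\ref{f:cont}. If $h$ is a subsolution, then all the iterates are at least $h$. So $\phi(t,h)\ge h$, and $\phi(t,h)$ is non-decreasing in $t$ by the semi-group property. Supersolutions are treated in the same way.

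Using $G(u)\ge Tu$ in~\eqref{eq:duhamel} and iterating, we get $\phi(t,h)\ge\mathrm e^{-ct}\mathrm e^{tT}h$. For $t>0$, the support of this lower bound is $A=\cf(\supp(h))$. As $A$ is invariant, $\un_A$ is a supersolution, so $\phi(t,h)\le\un_A$. This proves Point~\ref{f:supp}.

Fix $x$, and suppose that $K\phi(t,h)(x)\ge s$ for all large $t$. Then $r(t)=\phi(t,h)(x)$ eventually satisfies $r'\ge\gamma(x)(\varphi(r)s-r)$. The right-hand side is decreasing in $r$ and vanishes at $\psi(s)$, so $\liminf r\ge\psi(s)$. This gives the first assertion of Point~\ref{f:lim}. With Fatou's lemma, we deduce that $\pinf(h)\ge\psi(K\pinf(h))$. Symmetrically, $\psup(h)\le\psi(K\psup(h))$. In particular, the a.e.\ limit of a solution is an equilibrium, which completes Point~\ref{f:sub}.

For the kernel $k\un_{E\times E}$, every equilibrium lies in $\Delta_E$, and $\un_E$ is a supersolution. The solution starting from $\un_E$ decreases to an equilibrium, which dominates every subsolution in $\Delta_E$. The kernels $k$ and $k\un_{E\times E}$ have the same subsolutions in $\Delta_E$. If $E$ is invariant, they define the same vector field on $\Delta_E$. This proves Point~\ref{f:max}.\qed

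\section{Reproduction numbers in the quasi-compact case}\label{sec:spec}

We prove the last assertion of Theorem~\ref{th:crit}~\ref{it:ess}. Let $1<p<\infty$, with conjugate exponent $q$. Let $N_n$ be the compact operator on $L^p$ with kernel $k_n(x,y)/\gamma(y)$. Set $X=N_E$ and $X_n=(N_n)_E$. We have $R(E)=\sup_n\rho(X_n)\le\rho(X)$, so we only need to show that $\rho(X)>1$ implies $R(E)>1$.

Fix $m$ such that~\eqref{eq:qc} holds, and let $D_n=N^m-N_n^m$, which is a positive operator. Let $f_n\ge0$ satisfy $\norm{f_n}_p\le1$. By dominated convergence, $\mu(D_nf_n)\le\norm{D_n^\star\un}_q\to0$. Moreover:
\[
0\le D_nf_n\le\min(D_nf_n,|Zf_n|)+|Wf_n| .
\]
The minimum tends to $0$ in measure. Its $p$-th power is uniformly integrable because $Z$ is compact, so it tends to $0$ in $L^p$. Hence $\limsup_n\norm{D_n}\le1/4$. A telescopic sum shows that $0\le X^m-X_n^m\le D_n$. For each large $m$, there is thus an $n$ such that:
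\[
\norm{X^m-X_n^m}\le1/2 .
\]
In particular $\ress(X)<1$, so the spectrum of $X$ outside the unit disc is finite.

Suppose that $\rho(X)>1$. Choose $s\in(1,\rho(X))$ such that the circle of radius $s$ avoids the spectrum of $X$. Split $X$ into the two parts whose spectra lie inside and outside this circle. A Neumann series on each part gives:
\[
\sup_{|\zeta|=s^m}\norm{(\zeta-X^m)^{-1}}=O(s^{-m})\quad\text{as }m\to\infty .
\]
For large $m$, and $n$ as above, the circle $|\zeta|=s^m$ therefore avoids the spectrum of every operator on the segment from $X^m$ to $X_n^m$. The Riesz projection associated with the exterior of this circle is norm continuous along the segment. It is non-zero at $X^m$, hence also at $X_n^m$. We conclude that $\rho(X_n)>s>1$.\qed

\section{Two counter-examples}\label{sec:tree}

We show that (D2) does not imply (Rig), and that (Supp) does not imply (D2). Let $\Omega$ be the set of finite words on $\{0,1\}$. We order it lexicographically, each word being smaller than its extensions. Write $|x|$ for the length of $x$, and $\Omega_x$ for the set of words with prefix $x$. Let $\mu=(\mu_y)_{y\in\Omega}$ be a probability with full support. Take $\gamma=1$ and $\varphi=1-\id$, so that $K=T$ and $\psi(s)=s/(1+s)$. Given a sequence $(a_n)$ in $(0,1]$, set:
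\[
Tf(x)=\frac34\big(f(x0)+f(x1)\big)+\frac{a_{|x|}}8\sum_{y>x}\mu_yf(y).
\]
The invariant sets are the initial segments of $\Omega$. The atoms are the singletons, and none of them is supercritical. For $\varepsilon\le1/3$, the function $\varepsilon\un_{\Omega_x}$ is a subsolution. So there are endemic equilibria, and the model is not rigid.

For an invariant set $A$, let $A'$ be the set of words $x$ such that some $y\in A$ is larger than every word of $\Omega_x$. If $x\in A'$, then $\Omega_x\subset A'\subset A$. If both children $x0$ and $x1$ of a word $x$ are in $A$, then $x0\in A'$.

\begin{lem}\label{lem:tree}
If $u\le g^*_A$ is a supersolution and $u\ge1/3$ on $A'$, then $u=g^*_A$.
\end{lem}

\begin{proof}
The function $d=g^*_A-u$ is nonnegative, vanishes outside $A$, and satisfies:
\[
d\le\psi(Tg^*_A)-\psi(Tu)\le\frac{Td}{(1+Tu)^2}\cdot
\]
Let $M=\norm d_\infty$. On $A'$ we have $Tu\ge1/2$, so $d\le\frac49\cdot\frac{13}8M=\frac{13}{18}M$ on $A'$. If a word $x$ has a child in $A'$, then $Tu(x)\ge1/4$, and:
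\[
d(x)\le\frac{16}{25}\Big(\frac34+\frac34\cdot\frac{13}{18}+\frac18\Big)M=\frac{68}{75}M .
\]
Otherwise $x$ has at most one child in $A$, and $d(x)\le(\frac34+\frac18)M$. Hence $M=0$.
\end{proof}

\begin{ex}[Convergence without rigidity]
Take $a_n=1$. Let $h\in\Delta$, $A=\cf(\supp(h))$ and $x\in A'$. Let $y\in A$ be larger than every word of $\Omega_x$. By Proposition~\ref{prop:flow}~\ref{f:supp}, we have $\phi(2,h)\ge\mathrm e^{-c}\mu_y\,\phi(1,h)(y)/8>0$ on $\Omega_x$. So $\phi(2,h)$ dominates a non-zero subsolution $\varepsilon\un_{\Omega_x}$, and the infimum $m$ of $\pinf(h)$ on $\Omega_x$ is positive. As $\pinf(h)$ is a supersolution, we have $m\ge\psi(3m/2)$, and thus $m\ge1/3$. Lemma~\ref{lem:tree} and~\eqref{eq:sandwich} give $\pinf(h)=\psup(h)=g^*_A$. So (D2) holds.
\end{ex}

\begin{ex}[Uniqueness without convergence]
Take $a_n=(2/3)^n/(n+1)$. We first check (Supp). Let $u$ be an equilibrium with support $A$, and let $x\in A'$ and $y\in A$ be as above. For $n\ge|x|$, let $m_n$ be the minimum of $u$ over the words of length $n$ in $\Omega_x$. With $b=\mu_yu(y)/8>0$, we have:
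\[
\frac32m_{n+1}+b\,a_n\le\frac{m_n}{1-m_n}\cdot
\]
Suppose that $u(x)<1/3$. Then $m_n$ decays geometrically, so $\Pi=\prod_{i\ge|x|}(1-m_i)$ is positive. The nonnegative numbers $r_n=(3/2)^nm_n\prod_{|x|\le i<n}(1-m_i)$ satisfy $r_{n+1}\le r_n-b\,\Pi/(n+1)$, which is impossible. Hence $u\ge1/3$ on $A'$, and $u=g^*_A$ by Lemma~\ref{lem:tree}. So (Supp) holds.

Now let $x$ be the word $0$, and let $h$ be the indicator of the word $1$. The future $A$ of $\supp(h)$ contains $\Omega_x$, so $g^*_A(x)\ge1/3$. Since $\varphi\le1$, we have $\phi(t,h)\le\mathrm e^{t(T-\id)}h$. For $\lambda>0$, this gives:
\[
\int_0^\infty\mathrm e^{-\lambda t}\phi(t,h)(x)\,\rd t\le\sum_{j\ge0}(1+\lambda)^{-j}\,T^jh(x).
\]
Expand the right-hand side as a sum over increasing paths from $x$ to the word $1$. Each move is a step to a child or a jump, according to the two terms of $T$. From any word, the total weight of the strings of steps followed by one jump to a given word $y$ is at most:
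\[
\frac{\mu_y}8\sum_{m\ge0}(1+\lambda)^{-m-1}\Big(\frac32\Big)^ma_m=\frac{\mu_y}8\log\Big(1+\frac1\lambda\Big).
\]
The final string of steps, which ends at the word $1$, has weight at most $1$. The endpoints of the jumps form a strictly increasing sequence. The whole sum is therefore at most:
\[
\prod_{y\in\Omega}\Big(1+\frac{\mu_y}8\log\Big(1+\frac1\lambda\Big)\Big)\le\Big(1+\frac1\lambda\Big)^{1/8}.
\]
It follows that $\lambda\int_0^\infty\mathrm e^{-\lambda t}\phi(t,h)(x)\,\rd t\to0$ as $\lambda\to0$. Thus $\phi(t,h)(x)$ does not converge to $g^*_A(x)$, and (D2) fails.
\end{ex}

\end{document}
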